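\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\renewcommand{\epsilon}{\varepsilon}
\def\ZZ{{\mathbf Z}}
\def\RR{{\mathbf R}}
\def\PP{{\mathbf P}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\frm{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Frobenius-Seshadri constants at many general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Nagata's problem for Frobenius-Seshadri constants. On every smooth projective variety, the constant at $r$ very general points is asymptotic to its volume bound. Unlike the usual Seshadri constant, it need not reach this bound for large $r$. We identify the second-order defect with the limiting instability of Frobenius direct images. The defect vanishes when the cotangent bundle is nef, and it is given by the anticanonical degree when the tangent bundle is nef. On toric varieties we compute the constant for every $r$.
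\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n\geq 2$ over an uncountable algebraically closed field $k$ of characteristic $p>0$, and let $L$ be an ample line bundle on $X$. A line bundle $A$ \emph{separates $p^e$-Frobenius jets} at a finite set $Z\subset X$, with ideal $I_Z$, if
$$H^0(X,A)\to H^0(X,A\otimes\cO_X/I_Z^{[p^e]})$$
is onto. Musta\c{t}\u{a} and Schwede \cite{MS} defined the Frobenius-Seshadri constant $\epsilon_F(L;Z)$ as the supremum of $(p^e-1)/m$ over all $m,e\geq 1$ for which $L^m$ has this property. They showed that it controls the separation of points by adjoint line bundles. They also asked for lower bounds at very general points, and for estimates at the general point of a toric variety.

We consider the value $\epsilon_F(L;r)$ taken at $r$ very general points. For the usual Seshadri constant this is the problem raised by Nagata's conjecture. One has $\epsilon(L;r)\leq (L^n/r)^{1/n}$, and K\"uchle \cite{Ku} showed over the complex numbers that the two sides are asymptotic. Recent work of OpenAI \cite{O1,O2,O3} proves that they are equal for $r\gg0$, on every smooth projective variety of dimension at least two and in every characteristic. Ito \cite{Ito} gives an explicit threshold for $r$.

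The inclusions between ordinary and Frobenius powers of $I_Z$ then determine $\epsilon_F(L;r)$ only up to a constant factor. Counting sections gives $\epsilon_F(L;r)\leq (L^n/n!\,r)^{1/n}$, and we measure the distance from this bound by
$$\delta_r(L):=\frac{1}{\epsilon_F(L;r)}-\left(\frac{n!\,r}{L^n}\right)^{1/n}.$$
It turns out that $\delta_r(L)$ reflects the positivity of the tangent bundle, which the usual constants $\epsilon(L;r)$ do not see for large $r$.

In order to state the result, we compute degrees and slopes with respect to $L$, and we write $F$ for the absolute Frobenius. For a vector bundle $E$, let $\mu_{\min}(E)$ be the least slope of a nonzero torsion-free quotient, and put $\gamma(E)=\mu(E)-\mu_{\min}(E)$. We also put
$$\deg^+(T_X)=\sup\{\deg(G)/p^f\mid f\geq0,\ G\subseteq F^{f*}T_X\},$$
where $G=0$ is allowed. Our main result is the following (see Proposition~\ref{first} and Theorem~\ref{main}).

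\medskip
\noindent{\bf Theorem}. Let $L$ be an ample line bundle on a smooth projective variety $X$ of dimension $n\geq2$ over $k$.
\begin{enumerate}
\item[i)] For every $r$ we have $0\leq\delta_r(L)\leq 1/\epsilon_F(L;1)$.
\item[ii)] The limit $\gamma(X,L)=\lim_{e\to\infty}\max_{m}\gamma(F^e_*(\omega_X\otimes L^m))$ exists, and
$$\limsup_{r\to\infty}\delta_r(L)=\frac{\gamma(X,L)}{L^n}.$$
\item[iii)] We have $-K_X\cdot L^{n-1}\leq 2\gamma(X,L)\leq\deg^+(T_X)$.
\end{enumerate}
\medskip

In particular, if $\Omega_X$ is nef, then $\delta_r(L)$ tends to zero, so the analogue of Nagata's conjecture holds to second order. If $K_X\cdot L^{n-1}<0$, for instance on any Fano variety, then this analogue is false. On a toric variety we show that $1/\epsilon_F(L;r)$ is the $r$-fold covering radius of the polytope of $L$ (Theorem~\ref{toric}). The case $r=1$ answers the question in \cite[Remark~4.5]{MS}.

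These results fall short of the central question in \cite{MS}: they give no lower bound at a single point in terms of $n$ alone, and hence no new case of Fujita's conjecture. We also do not decide whether $\delta_r(L)=0$ for $r\gg0$ when $\Omega_X$ is ample.

In Section 2 we show that $\epsilon_F(L;r)$ can be approximated, uniformly in $r$, using one fixed power of Frobenius. This turns the problem into an interpolation problem for finitely many vector bundles. In Section 3 we solve the latter up to a bounded error, for every vector bundle. Section 4 contains the slope estimates and the proof of the main result, and Section 5 treats toric varieties.

\section{Definitions and first properties}

We keep the notation of the introduction. The letters $q$ and $Q$ denote powers of $p$, and we put
$$\tau(Z)=\frac{1}{\epsilon_F(L;Z)},\qquad v_r=\left(\frac{n!\,r}{L^n}\right)^{1/n}.$$
The fiber of a sheaf $E$ at a point $x$ is denoted by $E(x)$.

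\begin{definition}
For a nonzero vector bundle $E$ on $X$, let $N(E)$ be the largest $r\geq0$ such that
$$H^0(X,E)\to E(x_1)\oplus\cdots\oplus E(x_r)$$
is surjective for some, or equivalently for general, $(x_1,\ldots,x_r)\in X^r$.
\end{definition}

If $A$ is a line bundle and $q=p^e$, then $F^e_*A$ is a vector bundle of rank $q^n$, whose fiber at $x$ is identified with $A\otimes\cO_X/\frm_x^{[q]}$. Separation of $q$-Frobenius jets is therefore an open condition on the points, and $A$ separates them at $r$ general points if and only if $N(F^e_*A)\geq r$. There are only countably many pairs $(m,e)$. It follows that $\tau(Z)$ attains its minimum over the sets of $r$ points at a very general such set. We denote this minimum by $\tau_r$, so that $\delta_r(L)=\tau_r-v_r$.

We use two facts from \cite{MS}. First, separation of Frobenius jets is preserved by tensoring with a globally generated line bundle \cite[Remark~2.3]{MS}. Second, if $q>1$ is the largest power of $p$ such that $L^m$ separates $q$-Frobenius jets at $Z$, then $L^{m(q^s-1)/(q-1)}$ separates $q^s$-Frobenius jets at $Z$ for all $s\geq1$ \cite[Lemma~2.5]{MS}.

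\begin{lemma}\label{large}
Let $c>\tau(Z)$ and let $A$ be a line bundle. If $e$ is sufficiently large and divisible, then $A\otimes L^m$ separates $p^e$-Frobenius jets at $Z$ for every $m\geq cp^e$.
\end{lemma}

\begin{proof}
By the second fact, there are $c_0<c$ and $e_0$ such that $L^{c_0(p^e-1)}$ separates $p^e$-Frobenius jets at $Z$ whenever $e_0$ divides $e$. The difference $m-c_0(p^e-1)$ is at least $(c-c_0)p^e$. Hence $A\otimes L^{m-c_0(p^e-1)}$ is globally generated for $e\gg0$, and we apply the first fact.
\end{proof}

\begin{proposition}\label{first}
For every $r\geq1$ we have $v_r\leq\tau_r\leq v_{r-1}+\tau_1$.
\end{proposition}

\begin{proof}
If $c>\tau_r$, then Lemma~\ref{large} gives $h^0(L^{\lceil cq\rceil})\geq rq^n$ for infinitely many $q$. Thus $c\geq v_r$ by Riemann-Roch.

Let now $b>v_{r-1}$ and $c>\tau_1$. For infinitely many $q$ we have $h^0(L^{\lceil bq\rceil})>(r-1)q^n$, while $L^{\lceil cq\rceil}$ separates $q$-Frobenius jets at a general point. Fix such a $q$. Given any $r-1$ points, some nonzero section of $L^{\lceil bq\rceil}$ lies in the $q$-th Frobenius power of their ideal. Hence for general $x_1,\ldots,x_r$ there are sections $s_i$ with $s_i(x_i)\neq0$ that lie in $\frm_{x_j}^{[q]}$ for all $j\neq i$. Multiplying the $s_i$ by sections of $L^{\lceil cq\rceil}$ gives $\tau_r\leq(\lceil bq\rceil+\lceil cq\rceil)/(q-1)$. We conclude by letting $q$ go to infinity.
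\end{proof}

The point of the next proposition is that the constant $C$ depends on neither $r$ nor $e$. Its proof adapts the arguments for \cite[Theorem~3.1 and Lemma~2.5]{MS}. We put
$$E_{e,m}=F^e_*(\omega_X\otimes L^m).$$

\begin{proposition}\label{level}
There is a constant $C$, depending only on $X$ and $L$, such that for all positive integers $e$, $m$ and $r$, with $q=p^e$, the following hold.
\begin{enumerate}
\item[i)] If $\tau_r<m/q$, then $N(E_{e,m})\geq r$.
\item[ii)] If $N(E_{e,m})\geq r$, then $\tau_r\leq (m+C)/q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ consist of $r$ very general points. In the situation of i), Lemma~\ref{large} provides $Q=p^f$ such that $\omega_X\otimes L^{mQ}$ separates $qQ$-Frobenius jets at $Z$. The trace map
$$F^f_*(\omega_X\otimes L^{mQ})\to\omega_X\otimes L^m$$
is surjective. Being $\cO_X$-linear, it sends $F^f_*(I_Z^{[qQ]}\omega_X\otimes L^{mQ})$ into $I_Z^{[q]}\omega_X\otimes L^m$. The traces of global sections thus separate $q$-Frobenius jets at $Z$, which proves i).

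For ii), fix $b\geq0$ such that $\omega_X^{-1}\otimes L^b$ is globally generated, and an integer $c>\tau_1$. By hypothesis, $L^{m+b}$ separates $q$-Frobenius jets at $Z$. By Lemma~\ref{large}, there are infinitely many $Q$ such that $L^{cQ}$ separates $Q$-Frobenius jets at each individual point of $Z$. We claim that for such $Q$ the line bundle $L^{(m+b+c)Q}$ separates $qQ$-Frobenius jets at $Z$.

Fix $x\in Z$ and trivialize $L$ near $x$. Choose sections $t_j$ of $L^{cQ}$ whose classes span $\cO_{X,x}/\frm_x^{[Q]}$. We view $\cO_{X,x}$ as a finite module over itself through the $Q$-th power map. By Nakayama's lemma, every $g\in\cO_{X,x}$ can be written as $\sum_jg_j^Qt_j$. Choose sections $s_j$ of $L^{m+b}$ that are congruent to $g_j$ modulo $\frm_x^{[q]}$ and lie in $\frm_y^{[q]}$ for the other $y\in Z$. The section $\sum_js_j^Qt_j$ is then congruent to $g$ modulo $\frm_x^{[qQ]}$, and it lies in $\frm_y^{[qQ]}$ for the other $y$. This proves the claim.

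We deduce that $\tau_r\leq(m+b+c)Q/(qQ-1)$. Letting $Q$ go to infinity gives ii), with $C=b+c$.
\end{proof}

\section{Interpolation for vector bundles}

The results of this section hold in every characteristic. A quotient of $E$ with few sections gives an upper bound for $N(E)$. We first show that, up to an error smaller than the rank, there is no other obstruction. The idea is to look for two consecutive steps at which a rank is stationary. It is familiar from the theory of secant varieties (see \cite{Ad} and \cite{BC}).

\begin{lemma}\label{station}
Every vector bundle $E$ of rank $\rho\geq1$ has a saturated subsheaf $G\neq E$ such that
$$h^0(E)-h^0(G)\leq (N(E)+\rho-1)\cdot\rk(E/G).$$
\end{lemma}

\begin{proof}
For a tuple $Z$ of points, let $V_Z\subseteq H^0(E)$ consist of the sections that vanish on $Z$, and let $G_Z$ be the saturation of the subsheaf generated by $V_Z$. Let $\theta_i$ be the rank of $V_Z\to E(y)$ for general $(Z,y)\in X^i\times X$. Then $\rk(G_Z)=\theta_i$ for general $Z\in X^i$, and the sequence $(\theta_i)$ is non-increasing. If $N=N(E)$, then $\theta_N<\rho$ by the definition of $N$. Hence there is $i\leq N+\rho-1$ with $\theta_i=\theta_{i+1}<\rho$.

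We show that $G_Z$ is independent of the general tuple $Z\in X^i$. If $Y\in X^{i+1}$ is general and $Z$ is obtained by omitting any one entry of $Y$, then $G_Y\subseteq G_Z$ are saturated and have the same rank, so they are equal. Suppose now that $(Z,Z')$ is general in $X^{2i}$, with entries $x_j$ and $x'_j$. Applying this observation to
$$Y=(x'_1,\ldots,x'_j,x_j,\ldots,x_i),\qquad 1\leq j\leq i,$$
we can replace the entries of $Z$ one at a time without changing the subsheaf. Therefore $G_Z=G_{Z'}$. Fixing a suitable $Z'$ gives the assertion, and we call the common subsheaf $G$.

Take a general $Y=(x_1,\ldots,x_{i+1})$, so that $G$ is a subbundle near each $x_j$. The space $V_{Y\smallsetminus x_j}$ is contained in $H^0(G)$. Its image in $E(x_j)$ has dimension $\theta_i$, hence it equals $G(x_j)$. It follows that $H^0(G)\to\bigoplus_jG(x_j)$ is surjective.

Suppose that $s\in H^0(E)$ satisfies $s(x_j)\in G(x_j)$ for all $j\leq i$. After subtracting a section of $G$, we obtain an element of $V_{(x_1,\ldots,x_i)}\subseteq H^0(G)$. Thus $H^0(E)/H^0(G)$ injects into $\bigoplus_{j\leq i}(E/G)(x_j)$, and the lemma follows.
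\end{proof}

For a nonzero torsion-free sheaf $A$, put $P_A(m)=\chi(A\otimes L^m)/\rk(A)$. We need the following standard result. If $A$ is Gieseker semistable, then there is $m_0$ such that
\begin{equation}\label{lepotier}
h^0(A'\otimes L^m)\leq\rk(A')\cdot P_A(m)
\end{equation}
for all $m\geq m_0$ and all subsheaves $A'\subseteq A$. See \cite[Theorem~4.4.1]{HL}, and \cite[\S4]{La2} for positive characteristic. (If only $L^a$ is very ample, one applies these results to $L^a$ and to the sheaves $A\otimes L^j$, with $0\leq j<a$.)

\begin{theorem}\label{interp}
Let $E$ be a vector bundle of rank $\rho\geq1$, and let $A$ be the last quotient in its Harder-Narasimhan filtration for Gieseker stability. For $m\gg0$ we have
$$P_A(m)-\rho<N(E\otimes L^m)\leq P_A(m).$$
\end{theorem}

\begin{proof}
Let $0=E_0\subset\cdots\subset E_s=E$ be the filtration, with quotients $A_j$, so that $A_s=A$. Take $m$ so large that the sheaves $E_j\otimes L^m$ and $A_j\otimes L^m$ have no higher cohomology, that (\ref{lepotier}) holds for every $A_j$, and that $P_{A_j}(m)\geq P_A(m)$ for every $j$.

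If the sections of $E\otimes L^m$ surject onto the fibers at $r$ general points, then so do those of $A\otimes L^m$. This gives the upper bound.

For the lower bound, let $G\otimes L^m$ be the subsheaf given by Lemma~\ref{station} for $E\otimes L^m$. Let $G_j\subseteq A_j$ be the quotients of the induced filtration of $G$. By (\ref{lepotier}),
\begin{align*}
h^0(E\otimes L^m)-h^0(G\otimes L^m)&\geq\sum_j(\rk A_j-\rk G_j)P_{A_j}(m)\\
&\geq\rk(E/G)\cdot P_A(m).
\end{align*}
Hence $N(E\otimes L^m)+\rho-1\geq P_A(m)$.
\end{proof}

From now on we put $\kappa=K_X\cdot L^{n-1}$. The sheaf $A$ in the theorem has slope $\mu_{\min}(E)$, so Riemann-Roch gives
$$P_A(m)=\frac{L^n}{n!}m^n+\frac{\mu_{\min}(E)-\kappa/2}{(n-1)!}m^{n-1}+O(m^{n-2}).$$
Since $n\geq2$, we obtain the following.

\begin{corollary}\label{root}
When $m$ goes to infinity, we have
$$v_{N(E\otimes L^m)}=\frac{\mu_{\min}(E\otimes L^m)-\kappa/2}{L^n}+o(1).$$
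\end{corollary}

\section{Frobenius-Seshadri constants and the tangent bundle}

Recall that a torsion-free sheaf is \emph{strongly semistable} if all its Frobenius pull-backs are slope semistable. We use two results from \cite[Theorems~2.7 and 6.1]{La1}. For every torsion-free sheaf $E$ and $f\gg0$, the quotients in the slope Harder-Narasimhan filtration of $F^{f*}E$ are strongly semistable. Moreover, a tensor product of strongly semistable sheaves is strongly semistable, modulo torsion.

Fix such an $f$ for $\Omega_X$. Let $p^f\mu_1\geq\cdots\geq p^f\mu_n$ be the slopes of the quotients for $F^{f*}\Omega_X$, each repeated according to the rank. The filtration pulls back to the Harder-Narasimhan filtration under all further powers of $F$, and therefore
\begin{equation}\label{slopes}
\kappa=\sum_i\mu_i,\qquad \deg^+(T_X)=-\sum_{\mu_i<0}\mu_i.
\end{equation}

Our estimate for Frobenius direct images uses the canonical filtration of $F^{e*}F^e_*A$, following the method of \cite{JRXY} and \cite{Sun}. By keeping track of each $\mu_i$ separately, we avoid any semistability assumption on $\Omega_X$.

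\begin{proposition}\label{push}
For every line bundle $A$ and every $q=p^e$, we have
$$\mu(F^e_*A)=\frac{\deg A}{q}+\frac{q-1}{2q}\,\kappa
\quad\text{and}\quad
\gamma(F^e_*A)\leq\frac{q-1}{2q}\deg^+(T_X).$$
\end{proposition}

\begin{proof}
For a vector bundle $W$, let $R(W)=\bigoplus_\ell R^\ell(W)$ be the quotient of $\Sym(W)$ by the ideal generated by the $q$-th powers of local sections of $W$. Scalars act on $R^\ell$ with weight $\ell$, so $R^\ell(W)$ has slope $\ell\mu(W)$ whenever it is nonzero.

We have $F^{e*}F^e_*A=\cO_X\otimes_{\cO_X^q}A$. The powers of the ideal of the diagonal filter this bundle, and the associated graded bundle is $A\otimes R(\Omega_X)$. The monomials in $R(\Omega_X)$ have average degree $n(q-1)/2$, which gives the first formula.

Let $G\subset F^e_*A$ be a saturated subsheaf of corank $\sigma>0$. The associated graded sheaf of $F^{e*}G$ is $A\otimes\cS$, for a graded subsheaf $\cS\subseteq R(\Omega_X)$. In order to prove the second formula, it is enough to show that
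\begin{equation}\label{goal}
\deg R(\Omega_X)-\deg\cS\geq\sigma\cdot\frac{q-1}{2}\left(\kappa-\deg^+(T_X)\right).
\end{equation}

We first describe the generic fiber $S$ of $\cS$. Let $K=k(X)$, choose a separating transcendence basis $t_1,\ldots,t_n$, and trivialize $A$ generically. With $K$ acting through the left factor, we have
$$K\otimes_{K^q}K=K[y_1,\ldots,y_n]/(y_1^q,\ldots,y_n^q),\qquad y_i=1\otimes t_i-t_i\otimes1.$$
Let $B=\{0,\ldots,q-1\}^n$. For $\alpha\in B$, the Hasse derivative $D_\alpha$ of $K$ with respect to the $t_i$ is $K^q$-linear. Hence $D_\alpha\otimes1$ preserves the generic fiber of $F^{e*}G$. For $g\in K$, the Leibniz rule gives
$$(D_\alpha\otimes1)(gy^u)=(-1)^{|\alpha|}\binom{u}{\alpha}gy^{u-\alpha}+\text{terms of degree}>|u|-|\alpha|.$$
It follows that $S$ is stable under the $K$-linear operators $\partial_\alpha\colon y^u\mapsto\binom{u}{\alpha}y^{u-\alpha}$. Equivalently, for every $\varphi\in S$ the translate $\varphi(y+z)$ lies in $S\otimes K[z]/(z_1^q,\ldots,z_n^q)$. In this form, the condition is visibly preserved by linear changes of the $y_i$ and by extensions of $K$.

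We now pull back by $F^f$. After removing a closed subset of codimension two, we may assume that the Harder-Narasimhan quotients $W_j$ of $W=F^{f*}\Omega_X$ are locally free. Let $y_1,\ldots,y_n$ be a generic basis of $W$ adapted to the filtration, with $y_i$ corresponding to $\mu_i$. Put $w(u)=\sum_i\mu_iu_i$.

For each real number $c$, the monomials $y^u$ of degree $\ell$ with $w(u)\geq c$ generically span a subbundle of $R^\ell(W)$. The graded piece of weight $c$ in this filtration is a direct sum of bundles $\bigotimes_jR^{\ell_j}(W_j)$ of slope $p^fc$. Each of these is a quotient of the semistable bundle $\bigotimes_jW_j^{\otimes\ell_j}$ and has the same slope, so it is semistable.

Order the exponents first by $w$ and then lexicographically. Let $U\subseteq B$ be the set of least exponents of the nonzero homogeneous elements in the generic fiber of $F^{f*}\cS$. The subsheaf induced by $F^{f*}\cS$ in the piece of degree $\ell$ and weight $c$ has rank equal to the number of $u\in U$ with $|u|=\ell$ and $w(u)=c$. Semistability gives $\deg\cS\leq\sum_{u\in U}w(u)$, hence
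\begin{equation}\label{complement}
\deg R(\Omega_X)-\deg\cS\geq\sum_{u\in B\smallsetminus U}w(u).
\end{equation}
Note that $B\smallsetminus U$ has $\sigma$ elements.

The order is compatible with addition. Stability under $\partial_\alpha$ thus implies that $u-\alpha\in U$ whenever $u\in U$ and $\binom{u}{\alpha}\neq0$ in $k$. By Lucas' theorem, $\binom{u_i}{p^j}$ is congruent to the $j$-th digit of $u_i$ in base $p$. Therefore $U$ is closed under lowering any one digit, and $B\smallsetminus U$ is closed under raising any one digit. Each digit then has average at least $(p-1)/2$ on $B\smallsetminus U$.

We conclude that the average of $u_i$ on $B\smallsetminus U$ lies between $(q-1)/2$ and $q-1$. We use the lower bound when $\mu_i>0$ and the upper bound when $\mu_i<0$. The right-hand side of (\ref{complement}) is then at least
$$\sigma(q-1)\Big(\frac12\sum_{\mu_i>0}\mu_i+\sum_{\mu_i<0}\mu_i\Big).$$
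By (\ref{slopes}), this proves (\ref{goal}).
\end{proof}

Since $E_{e,m+q}\simeq E_{e,m}\otimes L$, the number $\gamma(E_{e,m})$ only depends on $m$ modulo $q$. We denote its largest value by $\gamma_e$.

\begin{theorem}\label{main}
The sequence $(\gamma_e)$ converges. Its limit $\gamma(X,L)$ satisfies
$$\limsup_{r\to\infty}\delta_r(L)=\frac{\gamma(X,L)}{L^n}
\quad\text{and}\quad
-\kappa\leq2\gamma(X,L)\leq\deg^+(T_X).$$
\end{theorem}

\begin{proof}
Put $\delta=\limsup_r\delta_r(L)$ and $a=\kappa/(2L^n)$, and fix $q=p^e$. Proposition~\ref{push} gives
$$\mu(E_{e,m})-\frac{\kappa}{2}=\frac{m+a}{q}\cdot L^n.$$
Applying Corollary~\ref{root} to the bundles $E_{e,0},\ldots,E_{e,q-1}$, we obtain
\begin{equation}\label{asym}
v_{N(E_{e,m})}=\frac{m+a}{q}-\frac{\gamma(E_{e,m})}{L^n}+o(1)\quad\text{as }m\to\infty.
\end{equation}

Given $r$, let $m$ be the least integer such that
$$\frac{m+a}{q}-\frac{\gamma_e}{L^n}\geq v_r+\frac1q.$$
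If $r\gg0$, then (\ref{asym}) implies $N(E_{e,m})\geq r$. By Proposition~\ref{level} ii),
$$\tau_r\leq\frac{m+C}{q}\leq v_r+\frac{\gamma_e}{L^n}+\frac{C+2-a}{q}.$$

For the opposite estimate, let $m$ go to infinity through the values with $\gamma(E_{e,m})=\gamma_e$, and take $r=N(E_{e,m})+1$. Proposition~\ref{level} i) gives $\tau_r\geq m/q$. Since $n\geq2$, we have $v_r-v_{r-1}\to0$, and (\ref{asym}) yields $\delta_r(L)\geq\gamma_e/L^n-a/q+o(1)$. We have thus shown that
$$-\frac{a}{q}\leq\delta-\frac{\gamma_e}{L^n}\leq\frac{C+2-a}{q}.$$
As $C$ is independent of $e$, it follows that $\gamma_e/L^n$ converges to $\delta$.

The upper bound for $\gamma(X,L)$ follows from Proposition~\ref{push}. For the lower bound, the trace map exhibits $\omega_X$ as a quotient of $E_{e,0}$. Hence
$$\gamma_e\geq\mu(F^e_*\omega_X)-\kappa=-\frac{q-1}{2q}\,\kappa,$$
and we let $e$ go to infinity.
\end{proof}

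\begin{corollary}\label{cases}
Let $L$ be an ample line bundle on $X$.
\begin{enumerate}
\item[i)] If $\Omega_X$ is nef, or if it is strongly semistable and $\kappa\geq0$, then $\delta_r(L)\to0$.
\item[ii)] If $T_X$ is nef, or generically generated by global sections, then
$$\limsup_{r\to\infty}\delta_r(L)=\frac{-K_X\cdot L^{n-1}}{2L^n}.$$
\item[iii)] If $\kappa<0$, then $\epsilon_F(L;r)<(L^n/n!\,r)^{1/n}$ for infinitely many $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
In i), all $\mu_i$ are nonnegative, so $\deg^+(T_X)=0$. In ii), all torsion-free quotients of $F^{f*}T_X$ have nonnegative degree. Hence all $\mu_i$ are nonpositive and $\deg^+(T_X)=-\kappa$. The three assertions now follow from Theorem~\ref{main} and Proposition~\ref{first}.
\end{proof}

\begin{example}
The defect can be positive even if $\kappa>0$. Let $X=\PP^s\times Y$, with $s\geq1$ and $\Omega_Y$ nef, and let $H$ be the pull-back of the hyperplane class. In this case $\deg^+(T_X)=(s+1)H\cdot L^{n-1}$. The quotient $\omega_{\PP^s}\boxtimes F^e_*\omega_Y$ of $F^e_*\omega_X$ attains the bound in Proposition~\ref{push}. Therefore $2\gamma(X,L)=\deg^+(T_X)>0$ for every $L$.
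\end{example}

\section{The case of toric varieties}

Suppose now that $X$ is a smooth projective toric variety, and that $L$ corresponds to a lattice polytope $P\subset\RR^n$. The characters $\chi^u$, with $u\in mP\cap\ZZ^n$, form a basis of $H^0(X,L^m)$, and $L^n=n!\,{\rm vol}(P)$. The \emph{$r$-fold covering radius} of $P$ is
$$\cov_r(P)=\inf\{t>0\mid \#\big((u+\ZZ^n)\cap tP\big)\geq r\text{ for all }u\in\RR^n\}.$$
The next lemma reflects the decomposition of $F^e_*L^m$ into line bundles due to Thomsen \cite{Th}.

\begin{lemma}\label{classes}
The line bundle $L^m$ separates $q$-Frobenius jets at $r$ general points if and only if every class in $\ZZ^n/q\ZZ^n$ has at least $r$ representatives in $mP$.
\end{lemma}

\begin{proof}
If $x$ lies in the torus, then the $\chi^a$, with $a\in\{0,\ldots,q-1\}^n$, give a basis of $\cO_X/\frm_x^{[q]}$. The class of $\chi^{a+qw}$ is $\chi^{qw}(x)\chi^a$. The restriction map at $x_1,\ldots,x_r$ is therefore a direct sum, over $a$, of the matrices $(\chi^{qw}(x_i))$, with one column for each $w$ such that $a+qw\in mP$. Distinct characters are linearly independent, so each of these matrices has maximal rank when the points are general.
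\end{proof}

\begin{theorem}\label{toric}
For every $r\geq1$ we have $\epsilon_F(L;r)=1/\cov_r(P)$. In particular, this number does not depend on $p$.
\end{theorem}

\begin{proof}
Suppose that $tP$ meets every translate of $\ZZ^n$ in at least $r$ points. The polytope $\lceil tq\rceil P$ contains a translate of $qtP$. Lemma~\ref{classes} thus gives $\tau_r\leq\lceil tq\rceil/(q-1)$ for every $q>1$, and so $\tau_r\leq t$.

Conversely, let $t>\tau_r$ and $u\in\RR^n$. Choose $a_q\in\ZZ^n$ such that $a_q/q\to u$. By Lemmas~\ref{large} and \ref{classes}, for infinitely many $q$ there are $r$ distinct $w\in\ZZ^n$ with
$$\frac{a_q}{q}+w\in\frac{\lceil tq\rceil}{q}P.$$
These $w$ lie in a bounded set, so after passing to a subsequence they do not depend on $q$. In the limit we obtain $r$ points of $(u+\ZZ^n)\cap tP$. Hence $\cov_r(P)\leq t$.
\end{proof}

\begin{example}
Let $X=\PP^n$ and $L=\cO(1)$, so that $P$ is the standard simplex. For $u\in[0,1)^n$, the points of $(u+\ZZ^n)\cap tP$ correspond to the $w\in\ZZ^n_{\geq0}$ with $\sum w_i\leq t-\sum u_i$. Their number is smallest when all $u_i$ are close to $1$, and it is then $\binom{\lfloor t\rfloor}{n}$. Therefore
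$$\frac{1}{\epsilon_F(\cO(1);r)}=\min\Big\{t\in\ZZ_{>0}\ \Big|\ \binom{t}{n}\geq r\Big\}.$$
The sequence $\delta_r(L)$ has lower limit $(n-1)/2$ and upper limit $(n+1)/2$. This agrees with Corollary~\ref{cases} ii), and it shows that $\delta_r(L)$ need not converge.
\end{example}

\begin{remark}
By Theorem~\ref{toric}, we have $\delta_r(L)=0$ if and only if the integer translates of $v_rP$ cover almost every point of $\RR^n$ exactly $r$ times. Gravin, Robins and Shiryaev \cite{GRS} proved that a convex polytope which multi-tiles by translations is centrally symmetric, with centrally symmetric facets. They also proved that a rational polytope with these symmetries multi-tiles with the lattice $\frac1s\ZZ^n$ for some positive integer $s$. Hence the volume bound is attained for some $r$ if and only if $P$ and all its facets are centrally symmetric.
\end{remark}

\end{document}
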